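\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\title[Exclusion process with time-dependent slow bonds]{Hydrodynamical behavior of symmetric exclusion with arbitrary time-dependent slow bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the symmetric exclusion process on the discrete torus with $N$ sites when the conductances are arbitrary measurable functions of time with values in $[0,1]$. We prove that the diffusive hydrodynamic limit holds if and only if one deterministic function, the charge carried through a bond by a unit field, converges. This happens if and only if the limit holds for two fixed trigonometric profiles. The possible limits are in one-to-one correspondence with the continuous functions $A$ such that $A_0=0$ and $0\le\p_tA\le1+\p_u^2A$. For unbounded conductances, hence in every time scale, we find all subsequential limits. For finitely many moving slow bonds of conductance $N^{-\beta}$ we obtain the heat equation with explicit transmission conditions, which are asymmetric and let mass through even when $\beta>1$.
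\end{abstract}
\maketitle

\section{Introduction}

A basic question about particle systems in an inhomogeneous medium is which features of the medium remain visible at the macroscopic scale. Franco, Gon\c{c}alves and Neumann \cite{fgn1,fgn2} answered it for the symmetric exclusion process on the torus with finitely many fixed bonds of conductance $N^{-\beta}$. The density follows the heat equation, with no boundary condition if $\beta<1$, a Robin condition if $\beta=1$, and a Neumann condition if $\beta>1$. Here we answer the question with no assumption on the number, strength, position or motion of the slow bonds.

Let us recall what is known. For conductances that do not depend on time, the limit is governed by the resistance measure $W$ through the operator $\frac{d}{dx}\frac{d}{dW}$; see \cite{fjl,fl}, and \cite{j} for a general sufficient condition in terms of $\Gamma$-convergence. Longer time scales with equally spaced slow bonds were studied in \cite{efx}.

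For time-dependent conductances, Redig, Saada and Sau \cite{rss} derived the heat equation under the assumption that a single particle, started anywhere, converges to a Brownian motion. Invariance principles from the origin in one-dimensional ergodic environments are proved in \cite{bi,bp}. In these results no defect survives in the limit. Moving defect sites have been considered in the physics literature \cite{ccp}, but we know of no hydrodynamic limit with moving slow bonds.

When the conductances $\xi^N_t(x)$ depend on time, the instantaneous resistances no longer determine the limit. We show that their role is taken by the solution of
\[
\p_tA^N=\xi^N\,(1+\Delta A^N),\qquad A^N_0=0,
\]
where $\Delta$ is the discrete Laplacian. For $0\le\xi^N\le1$, the hydrodynamic limit holds if and only if $A^N$ converges to some $A$. The hydrodynamic equation is then
\begin{equation}\label{edp}
\p_t\rho=\p_u\Big(\p_tA\;\frac{d\rho}{dW_t}\Big),\qquad W_t=du+\p_u^2A_t .
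\end{equation}
We determine exactly which functions $A$ occur, and we prove that different functions give different limits. We also prove that it is enough to test the hydrodynamic limit on two profiles, and that one profile is never enough.

For a slow bond of conductance $N^{-\beta}$, $\beta\ge1$, which follows a curve $b(t)$, the equation becomes explicit. It is the heat equation away from the curve, with
\[
\p_u\rho(b^-)=\big(\kappa+\max(\dot b,0)\big)[\rho],\qquad
\p_u\rho(b^+)=\big(\kappa+\max(-\dot b,0)\big)[\rho].
\]
Here $[\rho]=\rho(b^+)-\rho(b^-)$, and $\kappa$ equals $1$ if $\beta=1$ and $0$ if $\beta>1$. A moving barrier therefore leaks, however small its conductance. The case $\dot b=0$ gives back \cite{fgn1,fgn2}. If the slow bonds perform random walks with rate $N^{-\alpha}$, the three regimes are decided by $\min(\alpha,\beta)$.

Several ideas come from earlier work. The reduction to a discrete linear equation goes back to \cite{n}; see also \cite{rss}. The dual random walk which carries the gradients was used in this setting by Biskup \cite{bi}. For that walk, $u^2/2+A$ plays the role of the call function in Dupire's formula \cite{d}. The sufficiency of our condition is thus a periodic lattice counterpart of Lowther's theorem \cite{lo1,lo2} that an almost-continuous diffusion martingale is determined by its marginals, and depends continuously on them. That principle is his. We do not use his results, but prove a Replacement Lemma, uniform over all conductances, which also gives a meaning to \eqref{edp}. The necessity of the condition rests on a determinant of Karlin--McGregor type \cite{km} and an energy argument.

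In Section \ref{s2} we state the results. Section \ref{s3} reduces them to statements on the mean density, and Section \ref{s4} gives compactness. Section \ref{s5} contains the energy estimates and the Replacement Lemma. Limit points are characterized in Section \ref{s6}, and the uniqueness statements are proved in Section \ref{s7}.

\section{Notation and Results}\label{s2}

Fix $T>0$, and let $\bb T_N=\bb Z/N\bb Z$ and $\bb T=\bb R/\bb Z$. An \emph{environment} is a sequence of bounded measurable functions $\xi^N:[0,T]\times\bb T_N\to[0,\infty)$, where the bound may depend on $N$. It is called \emph{slow} if $\xi^N\le1$ for all $N$. The number $\xi^N_t(x)$ is the conductance of the bond $\{x,x+1\}$ at macroscopic time $t$. The exclusion process $\eta_t$ on $\{0,1\}^{\bb T_N}$ has generator
\[
N^2\mc L_{N,t}f(\eta)=N^2\sum_{x\in\bb T_N}\xi^N_t(x)\big[f(\eta^{x,x+1})-f(\eta)\big],
\]
where $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged. Set $\pi^N_t(H)=N^{-1}\sum_xH(x/N)\eta_t(x)$.

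\begin{definition}
A \emph{profile} is a measurable function $\gamma:\bb T\to[0,1]$. Initial laws $\mu_N$ are \emph{associated} to $\gamma$ if $\pi^N_0(H)\to\int H\gamma\,du$ in probability for all $H\in C(\bb T)$. The \emph{hydrodynamic limit holds for $\gamma$}, with limit $\rho$, if for all associated initial laws, all $t\in[0,T]$ and all $H\in C(\bb T)$,
\[
\pi^N_t(H)\longrightarrow\int_{\bb T}H(u)\rho_t(u)\,du\qquad\text{in probability.}
\]
\end{definition}

For functions on $\bb T_N$ we write $\nabla f(x)=N[f(x+1)-f(x)]$, $\nabla^-f(x)=\nabla f(x-1)$ and $\Delta=\nabla\nabla^-$. We also write $\la f\ra=N^{-1}\sum_xf(x)$, $\la f,g\ra=\la fg\ra$ and $\|f\|_1=\la|f|\ra$. A \emph{probability density} is an $f\ge0$ with $\la f\ra=1$. The total variation norm of a measure is $\|\cdot\|_{TV}$.

\subsection{The response function}
The \emph{response function} of the environment is the solution of
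\begin{equation}\label{AN}
\p_tA^N_t=\xi^N_t\,(1+\Delta A^N_t),\qquad A^N_0=0 .
\end{equation}
It is the charge carried through each bond by a unit field, in linear response. We place its value at $x$ at the point $x/N\in\bb T$ and interpolate linearly.

Let $\mc A$ be the set of continuous $A:[0,T]\times\bb T\to\bb R$ such that $A_0=0$, $\p_tA\ge0$ and $1+\p_u^2A\ge0$, in the sense of distributions. Let
\[
\mc A_1=\{A\in\mc A:\ \p_tA\le1+\p_u^2A\}.
\]
For $A\in\mc A$ and every $t$, $W_t=du+\p_u^2A_t$ is a probability measure on $\bb T$.

\subsection{The hydrodynamical equations}
Both $\p_tA$ and $W_t$ may be singular, so we read \eqref{edp} through Riemann sums. Given a partition $0=t_0<\dots<t_n=T$, write $\delta_jF=F_{t_j}-F_{t_{j-1}}$.

\begin{definition}\label{weak}
Let $A\in\mc A$ and let $\gamma:\bb T\to\bb R$ be Lipschitz. A map $\rho:[0,T]\to L^2(\bb T)$ is a \emph{weak solution} of \eqref{edp} with initial condition $\gamma$ if there are a constant $K$ and a continuous function $V$ on $[0,T]\times\bb T$, with $V_0=0$, such that:
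\begin{enumerate}
\item[(i)] $\rho_t=\gamma+\p_uV_t$ for every $t$;
\item[(ii)] $\p_u\rho_t$ is a measure and $|\p_u\rho_t|\le KW_t$ for every $t$;
\item[(iii)] as the mesh of the partition tends to zero,
\[
\sum_{j=1}^n\big\|\,(\delta_jV)\,W_{t_j}-(\delta_jA)\,\p_u\rho_{t_j}\big\|_{TV}\longrightarrow0 .
\]
\end{enumerate}
\end{definition}

Condition (i) is the conservation of mass, and (iii) is Fick's law $\p_tV=\p_tA\,\frac{d\rho}{dW_t}$.

\begin{proposition}\label{wp}
For $A\in\mc A$ and Lipschitz $\gamma$ there is exactly one weak solution, denoted by $S^A_t\gamma$. The linear maps $S_t^A$ extend to contractions of $L^2(\bb T)$.
\end{proposition}

We can now state the main result.

\begin{theorem}\label{t1}
For any slow environment, the following are equivalent:
\begin{enumerate}
\item[(a)] the hydrodynamic limit holds for every profile;
\item[(b)] it holds for the two profiles $\frac12(1+\cos2\pi u)$ and $\frac12(1+\sin2\pi u)$;
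\item[(c)] $A^N$ converges uniformly to some function $A$.
\end{enumerate}
In that case $A\in\mc A_1$ and the limit is $\rho_t=S^A_t\gamma$. Moreover:
\begin{enumerate}
\item[(1)] in any slow environment, every subsequence has a further subsequence along which {\rm(a)--(c)} hold;
\item[(2)] for any $\beta>0$, every $A\in\mc A_1$ is the limit for some environment with $\xi^N$ taking only the values $1$ and $N^{-\beta}$;
\item[(3)] the map $A\mapsto S^A$ is injective on $\mc A_1$.
\end{enumerate}
\end{theorem}

No single profile can replace the two profiles in (b); see Remark \ref{one}.

Multiplying $\xi^N$ by a constant changes the time scale, so the next theorem covers all time scales. Let $\mc A_\infty$ be the set of functions on $[0,\infty)\times\bb T$ which belong to $\mc A$ for every $T$ and satisfy $\int A_t\,du=t$. Put $S^A_\infty\gamma=\int\gamma\,du$.

\begin{theorem}\label{t2}
Consider any environment. If $A^N\to A\in\mc A$ uniformly, the hydrodynamic limit holds for every profile, with limit $S^A_t\gamma$.

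In general, every subsequence has a further subsequence along which the hydrodynamic limit holds for every profile, with
\[
\rho_t=S^A_{\tau(t)}\gamma ,
\]
for some $A\in\mc A_\infty$ and some nondecreasing $\tau:[0,T]\to[0,\infty]$ with $\tau(0)=0$. Every such pair $(A,\tau)$ arises from some environment.
\end{theorem}

Without an upper bound on the conductances we do not claim a necessary and sufficient condition. For $\xi^N\equiv N$, the hydrodynamic limit holds although $A^N_t=Nt$ diverges.

\subsection{Moving slow bonds}
Let $X^N_1,\dots,X^N_k:[0,T]\to\bb Z$ be right-continuous paths with finitely many jumps, each of size $\pm1$. Fix $\beta\ge0$ and set
\begin{equation}\label{moving}
\xi^N_t(x)=\begin{cases}N^{-\beta},&\text{if }x=X_i^N(t)\bmod N\text{ for some }i,\\ 1,&\text{otherwise.}\end{cases}
\end{equation}
Let $R^N_i(t)$ and $L^N_i(t)$ count the right and left jumps of $X_i^N$ up to time $t$. For $\beta\ge1$ we use two conditions.
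\begin{enumerate}
\item[(M1)] There are bounded measurable $r_i,l_i\ge0$ such that, for all $t$,
\[
\frac{X_i^N(0)}N\to b_i(0),\qquad\frac{R_i^N(t)}N\to\int_0^tr_i\,ds,\qquad\frac{L_i^N(t)}N\to\int_0^tl_i\,ds.
\]
The curves $b_i(t)=b_i(0)+\int_0^t(r_i-l_i)\,ds$ satisfy $b_1<\dots<b_k<b_{k+1}:=b_1+1$.
\item[(M2)] Let $n_i^N(\theta)$ be the number of jumps of $X^N_i$ which occur less than $\theta/N$ after its previous jump. Then $\lim_{\theta\downarrow0}\limsup_Nn_i^N(\theta)/N=0$.
\end{enumerate}
For instance, let the $b_i$ be disjoint, Lipschitz and piecewise monotone. Then the right-continuous versions of $\lfloor Nb_i\rfloor$ satisfy both conditions, with $r_i=\max(\dot b_i,0)$ and $l_i=\max(-\dot b_i,0)$.

Write $\rho_i^\pm(t)=\rho_t(b_i(t)^\pm)$ and $[\rho]_i=\rho_i^+-\rho_i^-$. For $\kappa\ge0$ consider
\begin{equation}\label{edp2}
\left\{\begin{array}{l}
\p_t\rho=\p_u^2\rho\quad\text{away from the curves }b_i,\qquad\rho_0=\gamma,\\[2pt]
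\p_u\rho(b_i^-)=(\kappa+r_i)[\rho]_i,\qquad\p_u\rho(b_i^+)=(\kappa+l_i)[\rho]_i .
\end{array}\right.
\end{equation}

\begin{definition}
A function $\rho\in C([0,T];L^2(\bb T))$ is a \emph{weak solution} of \eqref{edp2} if $\p_u\rho$ is square integrable in each region $\{b_i(t)<u<b_{i+1}(t)\}$ and, for all $i$, $t$ and $H\in C^1([0,T]\times\bb R)$,
\begin{equation}\label{int}
\begin{split}
\int_{b_i(t)}^{b_{i+1}(t)}\!\!\rho_tH_t\,du-\int_{b_i(0)}^{b_{i+1}(0)}\!\!\gamma H_0\,du
={}&\int_0^t\!\!\int_{b_i(s)}^{b_{i+1}(s)}\!\!\big(\rho\,\p_sH-\p_u\rho\,\p_uH\big)\,du\,ds\\
&+\int_0^t\big\{\Phi_{i+1}H_s(b_{i+1})-\Phi_iH_s(b_i)\big\}\,ds .
\end{split}
\end{equation}
Here $\Phi_i=\kappa[\rho]_i+r_i\rho_i^+-l_i\rho_i^-$ and $\Phi_{k+1}=\Phi_1$.
\end{definition}

For piecewise smooth $\rho$, integration by parts and $\dot b_i=r_i-l_i$ show that \eqref{int} is equivalent to \eqref{edp2}.

\begin{theorem}\label{t3}
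In the environment \eqref{moving}, the hydrodynamic limit holds for every profile in the following cases.
\begin{itemize}
\item If $\beta<1$, for arbitrary paths. The limit solves the heat equation on $\bb T$.
\item If $\beta\ge1$, under {\rm(M1)} and {\rm(M2)}. The limit is the unique weak solution of \eqref{edp2} with $\kappa=\one_{\{\beta=1\}}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha,\beta\ge0$. Suppose that the $X_i^N$ are independent random walks, independent of the initial configuration, which start near distinct macroscopic points $b_i$ and jump to each side at rate $N^2N^{-\alpha}$. Then the hydrodynamic limit holds under the joint law of walks and particles. The limit solves the heat equation:
\begin{itemize}
\item on $\bb T$, if $\min(\alpha,\beta)<1$;
\item with $\p_u\rho(b_i^\pm)=(\one_{\{\alpha=1\}}+\one_{\{\beta=1\}})[\rho]_i$, if $\min(\alpha,\beta)=1$;
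\item with Neumann conditions at the points $b_i$, if $\min(\alpha,\beta)>1$.
\end{itemize}
\end{corollary}

\section{Scaling Limit}\label{s3}

We often omit the index $N$. The mean density obeys
\begin{equation}\label{mean}
\p_t\rho^N=\nabla^-(\xi\nabla\rho^N).
\end{equation}
This evolution preserves order and constants, and contracts the $L^2$ norm. We identify $\rho^N_t$ with the function equal to $\rho^N_t(x)$ on $(\frac{x-1}N,\frac xN]$. We denote by $\gamma^N$ the function obtained by averaging $\gamma$ over these cells.

The gradient $q=\nabla\rho^N$ solves
\begin{equation}\label{grad}
\p_tq=\Delta(\xi q).
\end{equation}
This is the forward equation of the \emph{dual walk} $Y$, which jumps from $x$ to each neighbor at rate $N^2\xi_t(x)$. Hence \eqref{grad} preserves positivity and $\la q\ra$, and contracts $\|q\|_1$. By \eqref{AN}, the function
\[
p=1+\Delta A^N
\]
is the solution of \eqref{grad} with $p_0=1$. It is a strictly positive probability density, and $\p_tA^N=\xi p$. If $|q_0|\le K$, then $|q_t|\le Kp_t$ for all $t$.

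\begin{lemma}\label{reduce}
Let the initial laws be associated to $\gamma$, and let $\rho^N_0=\gamma^N$. In any environment, $\pi^N_t(H)-\int H\rho_t^N\,du\to0$ in probability, for all $t$ and all $H\in C(\bb T)$.
\end{lemma}

\begin{proof}
We may assume $H\in C^1(\bb T)$. Let $H_r$, $0\le r\le t$, solve $\p_rH_r=-\nabla^-(\xi_r\nabla H_r)$ with $H_t(x)=H(x/N)$. Then $\la\rho^N_r,H_r\ra$ is constant and $\la\eta_r,H_r\ra$ is a martingale. The increment of this martingale over $[0,t]$ has second moment at most
\[
\frac1N\int_0^t\la\xi_r,(\nabla H_r)^2\ra\,dr=\frac{\la H_t^2\ra-\la H_0^2\ra}{2N}\le\frac{\|H\|_\infty^2}{2N}.
\]
It remains to bound $\la\eta_0-\gamma^N,H_0\ra$. We have $\|H_0\|_\infty\le\|H\|_\infty$. Since $\nabla H_r$ solves \eqref{grad} in reversed time, we also have $\|\nabla H_0\|_1\le\|H'\|_\infty$. Summation by parts gives
\[
|\la\eta_0-\gamma^N,H_0\ra|\le(\|H\|_\infty+\|H'\|_\infty)\max_{m\le N}\Big|\frac1N\sum_{x=1}^m(\eta_0-\gamma^N)(x)\Big|.
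\]
The normalized partial sums are $1$-Lipschitz in $m/N$, and tend to zero in probability at each fixed macroscopic point. So their maximum tends to zero in probability.
\end{proof}

\begin{proposition}\label{conv}
In any environment, if $A^N\to A\in\mc A$ uniformly and $\rho^N_0\to\gamma$ in $L^2(\bb T)$, then $\rho^N\to S^A\gamma$ in $C([0,T];L^2(\bb T))$. The same holds along subsequences.
\end{proposition}

Propositions \ref{wp} and \ref{conv} are proved together in Subsection \ref{s71}, using only Sections \ref{s4} and \ref{s5} and Subsections \ref{s61} and \ref{s62}.

\begin{proof}[Proof of Theorem \ref{t1}]
Proposition \ref{tight} shows that $\{A^N\}$ is relatively compact, with limit points in $\mc A_1$. Together with Lemma \ref{reduce} and Proposition \ref{conv}, this gives (c)$\Rightarrow$(a), the form of the limit, and (1). The implication (a)$\Rightarrow$(b) is trivial.

Assume (b), and let $A$ and $\tilde A$ be limit points of $A^N$. Then $S^A$ and $S^{\tilde A}$ agree on the two profiles and on constants, hence on $\cos2\pi u$ and $\sin2\pi u$. Proposition \ref{inj} gives $A=\tilde A$, which proves (c). The same proposition gives (3), and (2) is part of Proposition \ref{realize}.
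\end{proof}

\section{Tightness}\label{s4}

We use the following fact several times:
\begin{equation}\label{lip}
\text{if $\Delta F$ is a difference of two probability densities, then $|\nabla F|\le1$.}
\end{equation}
Indeed, $\nabla F$ then has mean zero and oscillation at most $1$. In particular, the oscillation of $F$ is at most $1/2$. Define the \emph{clock}
\[
\tau_N(t)=\la A^N_t\ra=\int_0^t\la\xi_r,p_r\ra\,dr .
\]

\begin{proposition}\label{tight}
If the functions $\tau_N$ are equicontinuous, then $\{A^N\}$ is relatively compact in the uniform topology, and its limit points belong to $\mc A$. This is the case in every slow environment, and then the limit points belong to $\mc A_1$.
\end{proposition}

\begin{proof}
For $s<t$, the function $A^N_t-A^N_s$ is nonnegative, and it is $1$-Lipschitz by \eqref{lip}. Its integral is $I=\tau_N(t)-\tau_N(s)$, so its maximum is at most $\sqrt I+I$. The Arzel\`a--Ascoli theorem applies. If $\xi\le1$, then $I\le t-s$ and $\p_tA^N\le1+\Delta A^N$. All the inequalities defining $\mc A$ and $\mc A_1$ pass to the limit against smooth nonnegative test functions.
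\end{proof}

For a solution of \eqref{mean} put $V^N_t=\int_0^t\xi_r\nabla\rho^N_r\,dr$, interpolated linearly like $A^N$. With $W^N_t=N^{-1}\sum_xp_t(x)\delta_{x/N}$, we have the exact identities
\begin{equation}\label{exact}
\rho^N_t=\rho_0^N+\p_uV^N_t,\qquad W^N_t=du+\p_u^2A^N_t+(W_0^N-du),\qquad\p_u\rho^N_t=\frac1N\sum_xq_t(x)\delta_{x/N}.
\end{equation}

\begin{proposition}\label{tight2}
Suppose that $A^N\to A\in\mc A$ uniformly, that $\gamma$ is $K$-Lipschitz and that $\rho_0^N=\gamma^N$. Along a subsequence, $V^N$ converges uniformly to some $V$, and $\rho^N$ converges in $C([0,T];L^2(\bb T))$ to $\rho=\gamma+\p_uV$. For each $t$, $W_t^N\to W_t$ and $\p_u\rho^N_t\to\p_u\rho_t$ weakly as measures.
\end{proposition}

\begin{proof}
We have $|\p_uV^N|\le2\|\gamma\|_\infty$, and $|q|\le Kp$ gives $|V^N_t-V^N_s|\le K|A^N_t-A^N_s|$. So $V^N\to V$ uniformly along a subsequence. Since $\|\p_u^2V_t^N\|_{TV}\le2K$, the same bound holds for $V$, and integration by parts yields
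\[
\|\p_u(V^N_t-V_t)\|_{L^2}^2\le4K\|V^N-V\|_\infty .
\]
The measures have bounded total variation and converge as distributions by \eqref{exact}, hence they converge weakly.
\end{proof}

\section{Replacement Lemma and Energy Estimates}\label{s5}

In this section $N$ is fixed and the conductances are arbitrary. Let $Q_{s,t}(y,x)=N\,P[Y_t=x\mid Y_s=y]$, so that solutions of \eqref{grad} satisfy $q_t(x)=\la q_s,Q_{s,t}(\cdot,x)\ra$. Define
\[
G_{s,t}(y,x)=\int_s^t\xi_r(x)\,Q_{s,r}(y,x)\,dr .
\]
Then $\la p_s,G_{s,t}(\cdot,x)\ra=A^N_t(x)-A_s^N(x)$.

\subsection{Energy Estimates}

\begin{lemma}\label{identity}
If $q$ and $q'$ solve \eqref{grad} on $[s,t]$, then
\begin{equation}\label{id}
2\int_s^t\la\xi_rq_r,q'_r\ra\,dr=\Big\la\int_s^t\xi_rq_r\,dr,\;q'_t\Big\ra+\Big\la q_s,\;\int_s^t\xi_rq'_r\,dr\Big\ra .
\end{equation}
In particular,
\begin{gather}
\int_0^T\la\xi_r,p_r^2\ra\,dr\le\|A_T^N\|_\infty,\label{energy}\\
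2\int_s^t\la\xi_rQ_{s,r}(y,\cdot),Q_{s,r}(y',\cdot)\ra\,dr=\la G_{s,t}(y,\cdot),Q_{s,t}(y',\cdot)\ra+G_{s,t}(y',y).\label{meet}
\end{gather}
\end{lemma}

\begin{proof}
Since $\Delta\int_s^t\xi_rq_r\,dr=q_t-q_s$, the $t$-derivative of the right-hand side of \eqref{id} is
\[
\la\xi_tq_t,q_t'\ra+\la q_t-q_s,\xi_tq'_t\ra+\la q_s,\xi_tq'_t\ra=2\la\xi_tq_t,q'_t\ra .
\]
Take $q=q'=p$ for \eqref{energy}, and two rows of $Q$ for \eqref{meet}.
\end{proof}

\begin{lemma}\label{green}
For all $s<t$ and $y,z\in\bb T_N$,
\begin{equation}\label{Gosc}
\big|G_{s,t}(y,z)-(A^N_t-A^N_s)(z)\big|\le1/2 .
\end{equation}
If $\|A^N_t-A_s^N\|_\infty\le\omega\le1$, then
\begin{equation}\label{pot}
f_{s,t}(y):=\int_s^t\la\xi_rp_r,Q_{s,r}(y,\cdot)\ra\,dr\le3\sqrt\omega .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and $z$, and let $g_s=G_{s,t}(\cdot,z)$ and $m_s=\Delta g_s+N\one_{\{z\}}$. The backward equation for $Q$ gives $-\p_sg_s=\xi_sm_s$. Hence $-\p_sm_s=\Delta(\xi_sm_s)$ with $m_t=N\one_{\{z\}}$, and so $m_s$ is a probability density. By \eqref{lip}, the oscillation of $g_s$ is at most $1/2$. Since $\la p_s,g_s\ra=(A^N_t-A^N_s)(z)$, we get \eqref{Gosc}.

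Let $[y,z]$ be the arc $\{y,y+1,\dots,z\}$, and write $\mathsf p(I)=\la p_s,\one_I\ra$. As $m_s\ge0$, the function $g_s$ is convex along $z,z+1,\dots,z+N$. Therefore $g_s\ge g_s(y)$ on at least one of the arcs $[y,z]$ and $[z,y]$. Since $g_s\ge0$, this gives
\[
G_{s,t}(y,z)\,\min\big\{\mathsf p([y,z]),\mathsf p([z,y])\big\}\le\la p_s,g_s\ra\le\omega .
\]
Now fix $y$, and assume $\omega>0$, as we may. The set of $z$ for which this minimum is at most $\sqrt\omega$ has $\mathsf p$-mass at most $2\sqrt\omega$. On that set $G_{s,t}(y,z)\le3/2$ by \eqref{Gosc}, and outside it $G_{s,t}(y,z)\le\sqrt\omega$. Thus $\la p_s,G_{s,t}(y,\cdot)\ra\le4\sqrt\omega$. By \eqref{id},
\[
2f_{s,t}(y)=\la A^N_t-A^N_s,Q_{s,t}(y,\cdot)\ra+\la p_s,G_{s,t}(y,\cdot)\ra\le\omega+4\sqrt\omega .\qedhere
\]
\end{proof}

\subsection{Replacement Lemma}
The next estimate replaces the current during a time step by the response times the relative gradient $q/p$. Its constant depends neither on $N$ nor on the conductances.

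\begin{lemma}[Replacement Lemma]\label{replace}
Let $q=\nabla\rho^N$ with $|q_0|\le K$. For any partition such that $\omega:=\max_j\|\delta_jA^N\|_\infty\le1$,
\[
\sum_j\big\|(\delta_jV^N)\,p_{t_j}-(\delta_jA^N)\,q_{t_j}\big\|_1\le5K\,\|A^N_T\|_\infty^{1/2}\,\omega^{1/4}.
\]
\end{lemma}

\begin{proof}
Put $h=q/p$. Consider one step $[s,t]$ of the partition, and let $\mc R$ be the corresponding function inside the norm. Expressing each of its four factors through $Q$ and $G$, we find
\[
\mc R(x)=\frac1{N^2}\sum_{y,y'}p_s(y)p_s(y')\,[h_s(y)-h_s(y')]\;G_{s,t}(y,x)\,Q_{s,t}(y',x).
\]
Take absolute values, average over $x$, and use \eqref{meet} with $G_{s,t}(y',y)\ge0$. This gives
\[
\|\mc R\|_1\le2\int_s^t\frac1{N^3}\sum_{x,y,y'}\xi_r(x)\,|h_s(y)-h_s(y')|\;p_s(y)Q_{s,r}(y,x)\;p_s(y')Q_{s,r}(y',x)\,dr .
\]
For fixed $r$ and $x$, the weights $p_s(y)Q_{s,r}(y,x)/(Np_r(x))$ form a probability in $y$, under which $h_s$ has mean $h_r(x)$. Let $\sigma_r(x)^2$ be its variance, and put $v_r=p_r\sigma_r^2$. By the Cauchy--Schwarz inequality, used twice,
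\begin{equation}\label{cs}
\|\mc R\|_1\le2\sqrt2\int_s^t\la\xi_r,p_r^2\sigma_r\ra\,dr
\le2\sqrt2\Big(\int_s^t\la\xi_r,p_r^2\ra\,dr\Big)^{1/2}\Big(\int_s^t\la\xi_rp_r,v_r\ra\,dr\Big)^{1/2}.
\end{equation}

We have $v_r=q'_r-p_rh_r^2$, where $q'$ solves \eqref{grad} with $q'_s=p_sh_s^2$. Also $\p_r(ph^2)=2h\Delta(\xi ph)-h^2\Delta(\xi p)$. Therefore $v_s=0$ and $\p_rv=\Delta(\xi v)+\Gamma$, where
\[
\Gamma_r(x)=N^2\sum_{z=x\pm1}\xi_r(z)p_r(z)\,[h_r(z)-h_r(x)]^2\ge0 .
\]
Summing over $x$ gives $\int_s^t\la\Gamma_r\ra\,dr=\la v_t\ra=\la p_s,h_s^2\ra-\la p_t,h_t^2\ra$. By Duhamel's formula and \eqref{pot},
\[
\int_s^t\la\xi_rp_r,v_r\ra\,dr=\int_s^t\la\Gamma_r,f_{r,t}\ra\,dr\le3\sqrt\omega\,\big(\la p_s,h_s^2\ra-\la p_t,h_t^2\ra\big).
\]
Insert this in \eqref{cs} and sum over the steps with the Cauchy--Schwarz inequality. The energies add up to at most $\|A_T^N\|_\infty$, by \eqref{energy}. The last differences add up to at most $\la q_0^2\ra\le K^2$. Finally, $2\sqrt6<5$.
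\end{proof}

\section{Characterization of Limit Points}\label{s6}

\subsection{Limit points in a general environment}\label{s61}

\begin{proposition}\label{limitpoints}
The function $\rho$ of Proposition \ref{tight2} is a weak solution of \eqref{edp}.
\end{proposition}

\begin{proof}
Condition (i) holds by construction, and (ii) is the limit of $|\p_u\rho^N_t|\le KW^N_t$. Fix a partition with $\omega=\max_j\|\delta_jA\|_\infty<1$. The measures $(\delta_jV^N)W^N_{t_j}-(\delta_jA^N)\p_u\rho^N_{t_j}$ converge weakly to those in (iii), since the functions converge uniformly. The total variation norm is lower semicontinuous. So, by Lemma \ref{replace}, the sum in (iii) is at most $5K\|A_T\|_\infty^{1/2}\omega^{1/4}$. This vanishes with the mesh, because $A$ is continuous.
\end{proof}

\subsection{Every admissible response function occurs}\label{s62}

\begin{proposition}\label{realize}
Every $A\in\mc A$ is the uniform limit of the response functions of some environment. If $A\in\mc A_1$ and $\beta>0$, then $\xi^N$ can be chosen with values in $\{N^{-\beta},1\}$.
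\end{proposition}

\begin{proof}
Put $A_r=0$ for $r<0$, and let $\psi_\eps\ge0$ be a smooth approximation of the identity on $\bb T$. Define
\[
F_t=\frac{1-\eps}{\eps}\int_{t-\eps}^tA_r*\psi_\eps\,dr+\frac{\eps t}2 .
\]
Then $F_0=0$, and $F\to A$ uniformly as $\eps\downarrow0$. Moreover,
\[
\p_tF_t=\frac{1-\eps}\eps\,(A_t-A_{t-\eps})*\psi_\eps+\frac\eps2,\qquad
1+\p_u^2F_t=\eps+\frac{1-\eps}\eps\int_{t-\eps}^tW_r*\psi_\eps\,dr .
\]
Hence $\p_tF\ge\eps/2$ and $1+\p_u^2F\ge\eps$. If $A\in\mc A_1$, then also $\p_tF\le1+\p_u^2F-\eps/2$.

For fixed $\eps$ and large $N$ we have $|\Delta F-\p_u^2F|\le\eps/2$ on the lattice. The conductances $\xi=\p_tF/(1+\Delta F)$ are then bounded, and bounded below by some $c(\eps)>0$. Their response function equals $F$ on the lattice.

If $A\in\mc A_1$ and $N$ is large, these conductances lie in $[N^{-\beta},1]$. They are then weak-$*$ limits, in time, of step functions with values in $\{N^{-\beta},1\}$. For fixed $N$, the solution of the linear system \eqref{AN} depends continuously on $\xi$ under bounded weak-$*$ convergence. So a two-valued choice changes the response function by at most $1/N$. To conclude, let $\eps=\eps_N$ tend to zero slowly.
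\end{proof}

\subsection{Limit points for moving slow bonds}

We first record a criterion for the heat equation. In a slow environment, suppose that
\begin{equation}\label{invisible}
\int_0^T\la1-\xi_t,p_t\ra\,dt\longrightarrow0 .
\end{equation}
Then every limit point of $A^N$ solves $\p_tA=1+\p_u^2A$, and so $A_t\equiv t$. For this $A$ and smooth $\gamma$, the solution of the heat equation satisfies Definition \ref{weak} with $V_t=\int_0^t\p_u\rho_s\,ds$. Hence $S^A$ is the heat semigroup.

\begin{proof}[Proof of Theorem \ref{t3}]
By \eqref{energy} and the Cauchy--Schwarz inequality, the integral in \eqref{invisible} is at most $(\|A_T^N\|_\infty\,kTN^{\beta-1})^{1/2}$. This settles the case $\beta<1$.

Let $\beta\ge1$ and $\rho_0^N=\gamma^N$. By Propositions \ref{tight} and \ref{conv}, every subsequence has a further one along which $\rho^N$ converges to some $\rho$ in $C([0,T];L^2(\bb T))$. In view of Lemma \ref{reduce} and the uniqueness proved in Subsection \ref{s72}, it suffices to show that $\rho$ is a weak solution of \eqref{edp2}.

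\emph{Step 1: traces.} By (M1), $X_i^N/N\to b_i$ uniformly. The energy $\mc E_N(t)=\la\xi_t,(\nabla\rho^N_t)^2\ra$ satisfies $\int_0^T\mc E_N\,dt\le1/2$. So $\nabla\rho^N$, set to zero on the slow bonds, is bounded in $L^2([0,T]\times\bb T)$. It converges weakly to $\p_u\rho$ in each region between the curves.

Fix $i$ and write $X=X^N_i$. For small $\eps$, let $m^N_\eps(t)$ be the average of $\rho^N_t$ over the box $\{X(t)+1,\dots,X(t)+\lfloor\eps N\rfloor\}$. For large $N$, no slow bond joins two sites of the box. Thus
\begin{equation}\label{box}
|\rho^N_t(x)-m^N_\eps(t)|\le\sqrt{\eps\,\mc E_N(t)}\qquad\text{for all $x$ in the box.}
\end{equation}
As $N\to\infty$, $m_\eps^N$ converges uniformly to the continuous function $m_\eps(t)=\eps^{-1}\int_{b_i(t)}^{b_i(t)+\eps}\rho_t\,du$. As $\eps\downarrow0$, $m_\eps\to\rho_i^+$ in $L^2(0,T)$. Hence $\rho^N_t(X(t)+1)\to\rho_i^+$ in $L^2(0,T)$. In the same way, $\rho^N_t(X(t))\to\rho_i^-$.

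\emph{Step 2: traces at the jump times.} We claim that, for continuous $F$,
\begin{equation}\label{jumps}
\frac1N\int_0^tF(s)\,\rho^N_s(X(s-)+1)\,dR^N_i(s)\longrightarrow\int_0^tF\rho_i^+r_i\,ds .
\end{equation}
Call a jump time $s\ge\theta/N$ of $X$ \emph{isolated} if $X$ is constant on $(s-\theta/N,s)$, and let $s'$ lie in this interval. We have $\rho^N_s(X(s-)+1)=E[\rho^N_{s'}(Z)]$. Here $Z$ is the final position of a single particle started at $X(s-)+1$ and run through the conductances from time $s$ back to time $s'$.

Until it leaves the box, this particle is a reflected simple random walk which also crosses the slow bond at rate at most $N^{2-\beta}\le N$. In time $\theta/N$, it crosses with probability at most $\theta$, and the reflected walk moves a distance of order $\sqrt N$. So it leaves the box with probability at most $\theta+o(1)$. By \eqref{box} and $0\le\rho^N\le1$,
\[
|\rho^N_s(X(s-)+1)-m_\eps(s)|\le\sqrt{\eps\,\mc E_N(s')}+\theta+o(1),
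\]
uniformly in $s$ and $s'$. Average over $s'$ and sum over the isolated jumps. Their intervals are disjoint, and there are $O(N)$ of them. Bounding the term of every other jump by $1$, we obtain
\[
\limsup_N\frac1N\sum_{\text{jumps }s}|\rho^N_s(X(s-)+1)-m_\eps(s)|\le\frac{\sqrt{\eps T}}\theta+C\theta+\limsup_N\frac{n_i^N(\theta)}N .
\]
By (M1), $N^{-1}\int_0^tFm_\eps\,dR^N_i\to\int_0^tFm_\eps r_i\,ds$. Letting $\eps\downarrow0$ and then $\theta\downarrow0$ proves \eqref{jumps}, thanks to (M2). By symmetry,
\[
\frac1N\int_0^tF(s)\,\rho^N_s(X(s-))\,dL^N_i(s)\longrightarrow\int_0^tF\rho_i^-l_i\,ds .
\]

\emph{Step 3: the integral equation.} Put $X_{k+1}^N=X_1^N+N$ and
\[
I_N(t)=\frac1N\sum_{x=X^N_i(t)+1}^{X^N_{i+1}(t)}\rho^N_t(x)\,H_t(x/N).
\]
Write $[\rho^N]_i=\rho^N(X_i^N+1)-\rho^N(X^N_i)$. Between jumps, summation by parts gives
\[
\begin{split}
I_N'={}&\frac1N\sum_{x=X^N_i+1}^{X^N_{i+1}}\rho^N\p_tH-\frac1N\sum_{x=X^N_i+1}^{X^N_{i+1}-1}\nabla\rho^N\,\nabla H\\
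&+N^{1-\beta}\Big\{[\rho^N]_{i+1}H\big(\tfrac{X^N_{i+1}}N\big)-[\rho^N]_iH\big(\tfrac{X^N_i+1}N\big)\Big\}.
\end{split}
\]
A right jump of $X^N_{i+1}$ adds the site $X^N_{i+1}(s-)+1$ to the sum $I_N$, and a left jump removes the site $X^N_{i+1}(s-)$. A right jump of $X^N_i$ removes $X^N_i(s-)+1$, and a left jump adds $X^N_i(s-)$. Integrating in time and using Steps 1 and 2, we obtain \eqref{int}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The case $\beta<1$ is contained in Theorem \ref{t3}. Let $\alpha<1$. Start the dual walk $Y$ from the uniform law, and put $Z=Y-X_i^N\bmod N$. The function $f(z)=z(N-z)/N^2$, $0\le z<N$, has second difference $2N^{-1}\one_{\{z=0\}}-2N^{-2}$ on $\bb T_N$. The process $Z$ jumps to each side at a rate between $N^{2-\alpha}$ and $2N^2$. So the drift of $f(Z)$ is at least $2N^{1-\alpha}\one_{\{Z=0\}}-4$. Since $0\le f\le1$,
\[
\int_0^TP[Y_t=X^N_i(t)\bmod N]\,dt\le(1+4T)N^{\alpha-1}.
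\]
Summing over $i$ shows that \eqref{invisible} holds in mean.

If $\alpha,\beta\ge1$, the law of large numbers gives (M1) in probability, with $r_i=l_i=\one_{\{\alpha=1\}}$. It also shows that $n_i^N(\theta)/N$ converges in probability to $2T(1-e^{-2\theta})\one_{\{\alpha=1\}}$, which gives (M2).

In both cases, every subsequence has a further one along which the required conditions hold almost surely. Apply Theorem \ref{t3} or the criterion \eqref{invisible} conditionally on the walks, and use dominated convergence.
\end{proof}

\subsection{Limit points in arbitrary time scales}

\begin{lemma}\label{mix}
In any environment, $\|\nabla\rho^N_t\|_1\le\dfrac{2\,\|\nabla\rho^N_0\|_1}{1+\tau_N(t)}$.
\end{lemma}

\begin{proof}
For independent dual walks $Y,Y'$ started at time $s$ from $y,y'$, let
\[
M_s(y,y')=E\int_s^tN\xi_r(Y_r)\one_{\{Y_r=Y'_r\}}\,dr .
\]
This is half the left-hand side of \eqref{meet}. By \eqref{Gosc} and \eqref{lip}, every value of $G_{s,t}$ is within $1$ of $\tau_N(t)-\tau_N(s)$. Hence so is $M_s(y,y')$. The strong Markov property at the first meeting gives
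\[
\tau_N(t)-1\le M_0(y,y')\le(\tau_N(t)+1)\,P[\text{the walks meet by time }t].
\]
Coupling the walks after they meet, we get $\|Q_{0,t}(y,\cdot)-Q_{0,t}(y',\cdot)\|_1\le4/(1+\tau_N(t))$. The claim follows because $\nabla\rho^N_0$ has mean zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The first assertion follows from Lemma \ref{reduce} and Proposition \ref{conv}.

For the second, add to $\xi^N$ a positive constant so small that the solution operator of \eqref{mean} changes by at most $1/N$ in norm. Put $\xi^N=1$ after time $T$. Then $\tau_N$ is a bi-Lipschitz bijection of $[0,\infty)$. The environment $\hat\xi^N_{\tau_N(t)}=\xi^N_t/\tau_N'(t)$ has the identity as its clock, and its solutions satisfy $\rho^N_t=\hat\rho^N_{\tau_N(t)}$.

By Proposition \ref{tight} and Helly's theorem, there is a subsequence along which $\hat A^N\to A\in\mc A_\infty$ locally uniformly and $\tau_N\to\tau$ pointwise in $[0,\infty]$. If $\tau(t)<\infty$, then $\rho^N_t\to S^A_{\tau(t)}\gamma$ by Proposition \ref{conv}. If $\tau(t)=\infty$, then $\rho^N_t\to\int\gamma\,du$. This holds for Lipschitz $\gamma$ by Lemma \ref{mix}, and for all $\gamma$ by $L^2$ contraction. Lemma \ref{reduce} gives the hydrodynamic limit.

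Conversely, let $(A,\tau)$ be given. Proposition \ref{realize} and a diagonal argument provide $\hat\xi^N$ on $[0,\infty)$ with $\hat A^N\to A$ locally uniformly. Choose nondecreasing Lipschitz functions $\sigma_N$ with $\sigma_N(0)=0$ and $\sigma_N\to\tau$ pointwise. Set $\xi^N_t=\sigma_N'(t)\hat\xi^N_{\sigma_N(t)}$. Then $\rho_t^N=\hat\rho^N_{\sigma_N(t)}$, and the previous paragraph applies, because $\la\hat A^N_{\sigma_N(t)}\ra\to\infty$ whenever $\tau(t)=\infty$.
\end{proof}

\section{Uniqueness of Weak Solutions}\label{s7}

\subsection{Uniqueness of weak solutions of \eqref{edp}}\label{s71}

\begin{proof}[Proof of Propositions \ref{wp} and \ref{conv}]
Let $\rho$ be a weak solution. By (ii), $\rho_t$ has bounded variation, so $V_t$ is Lipschitz. Write $\p_u\rho_{t_j}=h_jW_{t_j}$ with $|h_j|\le K$, and let $\mc R_j$ be the $j$-th measure in (iii). Then
\[
\begin{split}
\|\rho_{t_j}\|_{L^2}^2-\|\rho_{t_{j-1}}\|_{L^2}^2&\le2\int\rho_{t_j}\,\p_u(\delta_jV)\,du=-2\int h_j\,\delta_jV\,dW_{t_j}\\
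&\le-2\int h_j^2\,\delta_jA\,dW_{t_j}+2K\|\mc R_j\|_{TV}\le2K\|\mc R_j\|_{TV}.
\end{split}
\]
Sum over $j$ up to a given time $t$, using partitions which contain $t$, and let the mesh vanish. This gives $\|\rho_t\|_{L^2}\le\|\gamma\|_{L^2}$. Definition \ref{weak} is linear, so uniqueness follows. Existence follows from Propositions \ref{realize}, \ref{tight2} and \ref{limitpoints}. This proves Proposition \ref{wp}.

If $\gamma$ is Lipschitz and $\rho^N_0=\gamma^N$, uniqueness identifies all the limit points in Proposition \ref{tight2}. So $\rho^N\to S^A\gamma$. The general case of Proposition \ref{conv} follows by approximation, since both evolutions contract the $L^2$ norm.
\end{proof}

\subsection{Uniqueness of weak solutions of \eqref{edp2}}\label{s72}

Let $\rho$ be a weak solution with $\gamma=0$. The lengths $\lambda_i=b_{i+1}-b_i\le1$ are Lipschitz and bounded below by a positive constant. For $y\in(0,1)$ put $w_i(t,y)=\lambda_i\,\rho_t(b_i+\lambda_iy)$.

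For smooth $\varphi$, we may use $H=\varphi((u-b_i)/\lambda_i)$ in \eqref{int}, after smoothing $b_i$ and $\lambda_i$ in time and passing to the limit. We obtain
\[
\frac d{dt}\int_0^1w_i\varphi\,dy=-\int_0^1\Big(\frac{\p_yw_i}{\lambda_i^2}+\frac{\dot b_i+y\dot\lambda_i}{\lambda_i}\,w_i\Big)\varphi'\,dy+\Phi_{i+1}\varphi(1)-\Phi_i\varphi(0).
\]
Each $\Phi_i$ is a linear combination, with bounded coefficients, of boundary values of $w=(w_1,\dots,w_k)$. With $\mc V=H^1(0,1)^k$, it follows that $w\in L^2(0,T;\mc V)$ and $\p_tw\in L^2(0,T;\mc V')$. For such functions $\frac d{dt}\|w\|_{L^2}^2=2\,\p_tw(w)$; see \cite[Chapter III, Lemma 1.2]{te}. Hence
\[
\tfrac12\tfrac d{dt}\|w\|_{L^2}^2\le-\|\p_yw\|_{L^2}^2+C\|w\|_{L^2}\|\p_yw\|_{L^2}+C\|w\|_\infty^2\le C'\|w\|_{L^2}^2 ,
\]
where we used $\|w\|_\infty^2\le C\|w\|_{L^2}(\|w\|_{L^2}+\|\p_yw\|_{L^2})$. Gronwall's inequality gives $w=0$.

\subsection{Uniqueness of the response function}

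Let $\gamma_*=\frac1{2\pi}(\sin2\pi u,-\cos2\pi u)$, so that $\gamma_*'$ runs around the unit circle. We first show that the gradient of this pair of solutions never degenerates.

\begin{lemma}\label{nondeg}
There is $c=c(T)>0$ with the following property. For $A\in\mc A_1$ and $t\le T$, the $\bb R^2$-valued measure $q_t=\p_uS^A_t\gamma_*$ satisfies
\[
c\,W_t\le|q_t|\le W_t,\qquad\|e\cdot q_t\|_{TV}\ge c\quad\text{for every unit vector }e .
\]
\end{lemma}

\begin{proof}
Take a slow environment with $A^N\to A$. Let $q^N$ solve \eqref{grad} with $q_0^N(x)=\gamma_*'(x/N)$. Then $|q^N|\le p$. By Proposition \ref{conv}, $N^{-1}\sum_xq^N_t(x)\delta_{x/N}\to q_t$ weakly. So $|q_t|\le W_t$.

\emph{Step 1: a positive determinant.} Put $m=(p,q^N)\in\bb R^3$ and
\[
D_t(x_1,x_2,x_3)=\det[m_t(x_1),m_t(x_2),m_t(x_3)].
\]
Then $\p_tD=\sum_j\Delta_{x_j}(\xi(x_j)D)$, and $D$ vanishes when two arguments coincide. Let $\Lambda$ be the set of triples of distinct sites in counterclockwise order. A nearest-neighbor step from $\Lambda$ leads either to $\Lambda$ or to a coincidence. So the restriction of $D$ to $\Lambda$ solves a linear system with nonnegative off-diagonal coefficients. On $\Lambda$, $D_0$ is twice the area of a positively oriented triangle. Hence $D_t>0$ on $\Lambda$ for all $t$.

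\emph{Step 2: a lower bound.} For $j=1,2,3$, let $g_j(u)=\cos6\pi(u-j/3)$ if $|u-j/3|\le1/12$, and $g_j(u)=0$ otherwise. For large $N$ we have $\Delta g_j\ge-36\pi^2g_j$. Since $0\le\xi\le1$, also $\xi\Delta g_j\ge-36\pi^2g_j$. Let
\[
d_t=\det\big[\la m_t,g_1\ra,\la m_t,g_2\ra,\la m_t,g_3\ra\big]=\frac1{N^3}\sum_{x_1,x_2,x_3}D_t(x_1,x_2,x_3)\prod_jg_j(x_j/N).
\]
For large $N$, only triples in $\Lambda$ contribute to $d_t$ and to its derivative. So $d_t'\ge-108\pi^2d_t$. As $d_0$ has a positive limit, there is $c_1=c_1(T)\in(0,1)$ such that $d_t\ge6c_1$ for all $t\le T$ and large $N$.

The entries of this matrix are bounded by $1$. Its determinant does not change if we rotate $q^N$, or subtract a multiple of $p$ from one component of $q^N$. Expanding it, we find
\begin{equation}\label{low}
\la p_t,g_j\ra\ge c_1,\qquad\|e\cdot q^N_t-\lambda p_t\|_1\ge c_1\qquad(|e|=1,\ \lambda\in\bb R).
\end{equation}
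The inequality $d_t\ge6c_1$ passes to the limit, and the same expansion gives $\|e\cdot q_t\|_{TV}\ge c_1$.

\emph{Step 3: arcs.} Let $I=[x,y]$ be a discrete arc with at least two sites and macroscopic length less than $1/6$. Put $h=q^N_t/p_t$. By Step 1, the line through $h(x)$ and $h(y)$ separates $h(I)$ from $h(I^c)$. So there are a unit vector $e$ and a number $\lambda$ with $e\cdot h\ge\lambda$ on $I$ and $e\cdot h\le\lambda$ on $I^c$. Set
\[
w=\la p_t,\one_I\ra,\qquad a_+=\la e\cdot q^N_t-\lambda p_t,\one_I\ra\ge0,\qquad a_-=\la\lambda p_t-e\cdot q^N_t,\one_{I^c}\ra\ge0 .
\]
Since $\la q^N_t\ra=0$, we have $\lambda=a_--a_+$. By \eqref{low}, $a_++a_-\ge c_1$. Also $1-w\ge c_1$, because $I$ misses the support of some $g_j$. Therefore
\[
\la e\cdot q^N_t,\one_I\ra=a_++\lambda w=(1-w)a_++wa_-\ge w(1-w)(a_++a_-)\ge c_1^2\,w .
\]
In the limit, $|q_t(I)|\ge c_1^2W_t(I)$ for all short arcs whose endpoints are not atoms of $W_t$. This implies $|q_t|\ge c_1^2W_t$, first on open sets and then on Borel sets. Take $c=c_1^2$.
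\end{proof}

\begin{proposition}\label{inj}
If $A,\tilde A\in\mc A_1$ and $S^A_t\gamma_*=S^{\tilde A}_t\gamma_*$ for all $t\le T$, then $A=\tilde A$.
\end{proposition}

\begin{proof}
Let $q_t$ be the gradient of the common solution. Write $\nu_t=|q_t|$ and $q_t=n_t\nu_t$, with $|n_t|=1$. By Lemma \ref{nondeg}, $W_t=w_t\nu_t$ and $\tilde W_t=\tilde w_t\nu_t$ with $1\le w_t,\tilde w_t\le1/c$. Let $V$ and $\tilde V$ be the $\bb R^2$-valued functions given by Definition \ref{weak}. By (i), $B_t=V_t-\tilde V_t$ does not depend on $u$.

Fix a partition, write $w_j,\tilde w_j,n_j,\nu_j$ for the objects at time $t_j$, and put
\[
\sigma_j=\frac{\delta_jA}{w_j}-\frac{\delta_j\tilde A}{\tilde w_j}.
\]
Divide the two conditions (iii) by $w_j$ and $\tilde w_j$ respectively, and subtract. As the mesh vanishes,
\begin{equation}\label{diff}
\sum_j\int|\delta_jB-\sigma_jn_j|\,d\nu_j\longrightarrow0 .
\end{equation}
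Let $e_j$ be a unit vector orthogonal to $\delta_jB$. The integrand in \eqref{diff} is at least the distance from $\delta_jB$ to the line $\bb Rn_j$, which equals $|\delta_jB|\,|e_j\cdot n_j|$. So the $j$-th integral is at least $|\delta_jB|\,\|e_j\cdot q_{t_j}\|_{TV}\ge c\,|\delta_jB|$. Hence $\sum_j|\delta_jB|\to0$, and \eqref{diff} gives
\begin{equation}\label{sigma}
\sum_j\int|\sigma_j|\,d\nu_j\longrightarrow0 .
\end{equation}

Now let $E=A-\tilde A$. Then $\p_u^2E_{t_j}=(w_j-\tilde w_j)\nu_j$ and, $\nu_j$-almost everywhere,
\begin{equation}\label{dE}
\delta_jE=(w_j-\tilde w_j)\,\frac{\delta_jA}{w_j}+\tilde w_j\sigma_j .
\end{equation}
Since $\delta_jA\ge0$,
\[
\|\p_uE_{t_j}\|_{L^2}^2-\|\p_uE_{t_{j-1}}\|_{L^2}^2\le-2\int\delta_jE\,(w_j-\tilde w_j)\,d\nu_j\le\frac2{c^2}\int|\sigma_j|\,d\nu_j .
\]
By \eqref{sigma}, $\p_uE_t=0$ for all $t$. So $w=\tilde w$, and $E$ depends only on time. Now \eqref{dE} and $\nu_j(\bb T)\ge c$ give $|\delta_jE|\le c^{-2}\int|\sigma_j|\,d\nu_j$. Using \eqref{sigma} once more, we conclude that $E=0$.
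\end{proof}

\begin{remark}\label{one}
For every profile $\gamma$ there is a slow environment in which the hydrodynamic limit holds for $\gamma$ but not for all profiles.

Let $\rho$ solve the heat equation with initial condition $\gamma$. We first find an analytic curve $b$, on some interval $[t_1,t_2]\subset(0,T)$, along which $\p_u\rho=0$. If $\rho$ is constant, any such curve will do. Otherwise, by \cite{an}, the number of zeros of $\p_u\rho_t$ is finite for $t>0$, does not increase, and drops whenever there is a multiple zero. So at some time all the zeros are simple, and the implicit function theorem gives $b$.

For odd $N$, take $\xi^N\equiv1$. For even $N$, add a slow bond with $\beta=2$ at $\lfloor Nb(t)\rfloor$ during $[t_1,t_2]$. On this interval $\rho$ also solves \eqref{edp2}, because $[\rho]$ and $\p_u\rho$ vanish on the curve. By Theorem \ref{t3} and Proposition \ref{conv}, both parities give the limit $\rho$. On the other hand, the heat solution from at least one of the two profiles in Theorem \ref{t1}(b) has nonzero derivative at $(t_1,b(t_1))$. It does not solve \eqref{edp2}, so for that profile the two parities give different limits.
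\end{remark}

\end{document}
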